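\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainresult}{Main Result}
\newcommand{\axiomname}{}
\newtheorem*{genericaxiom}{\axiomname}
\newenvironment{axiom}[1]{\renewcommand{\axiomname}{#1}\begin{genericaxiom}}{\end{genericaxiom}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
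\newcommand{\DM}{\overline{\mathcal M}}
\newcommand{\dbar}{\overline{\partial}_J}
\newcommand{\ft}{\mathit{ft}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\PD}{PD}

\title[A short proof of the polyfold Gromov--Witten axioms]{The polyfold Gromov--Witten axioms via perturbations supported away from the nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hofer, Wysocki, and Zehnder used polyfolds to define Gromov--Witten invariants of closed symplectic manifolds in every genus. Schmaltz showed that these invariants obey the Kontsevich--Manin axioms.

We give a shorter proof, which uses only the original polyfolds and the original branched integral. We write down perturbations whose formula still makes sense after a marked point is added or a node is cut. The axioms then follow from the theorems of Fubini and Stokes.
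\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{History}

Counting $J$-holomorphic curves in symplectic manifolds goes back to Gromov \cite{G}. Ruan and Tian turned such counts into invariants of semipositive manifolds in all genera \cite{RT}, and Kontsevich and Manin listed the relations that the invariants ought to satisfy \cite{KM}. These axioms have been verified for several definitions of the invariants: by Behrend for projective varieties \cite{Beh}, by Fukaya and Ono for Kuranishi structures \cite{FO}, by Castellano for Kuranishi atlases in genus zero \cite{Cas}, and by Hirschi for global Kuranishi charts \cite{Hir}.

For the polyfold invariants of Hofer, Wysocki, and Zehnder \cite{HWZGW}, the axioms are a theorem of Schmaltz \cite{Sch}. His is the only earlier proof known to us. It constructs a new ``universal curve polyfold,'' together with polyfolds of curves having a prescribed node. It also rests on two companion papers, one on comparing polyfold models and pulling back perturbations \cite{SchNat}, and one on the Steenrod problem for orbifolds \cite{SchSt}. The proof below uses none of these constructions or results.

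\subsection{The polyfold Gromov--Witten invariants}

Let $(Q,\omega)$ be a closed symplectic manifold of dimension $2n>0$ with a compatible almost complex structure $J$. Fix $A\in H_2(Q;\Z)$ and $g,k\geq0$ with $2g+k\geq3$. The polyfold $\cZ=\cZ_{A,g,k}$ of \cite{HWZGW} consists of stable maps of genus $g$ and class $A$ with $k$ marked points; the maps need not be holomorphic. It carries a strong bundle with an oriented sc-Fredholm section $\dbar$ of index
\[
d=2c_1(A)+(2n-6)(1-g)+2k,
\]
whose zero set $\cM$ is compact. There are sc-smooth evaluation maps $ev_i:\cZ\to Q$, and an sc-smooth stabilization map $\pi:\cZ\to\DM_{g,k}$ to the Deligne--Mumford orbifold with its usual complex structure.

For a closed form $\Omega$ on $\cZ$, write $\langle\Omega\rangle$ for its branched integral over a perturbed moduli space. This is zero by convention unless $\deg\Omega=d$. For $\alpha_i\in H_*(Q;\Q)$ and $\beta\in H_*(\DM_{g,k};\Q)$, the \textbf{polyfold Gromov--Witten invariant} is
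\[
\GW_{A,g,k}(\alpha_1,\dots,\alpha_k;\beta)
=\big\langle ev_1^*\PD(\alpha_1)\wedge\dots\wedge ev_k^*\PD(\alpha_k)\wedge\pi^*\PD(\beta)\big\rangle .
\]
Poincar\'e duality is normalized by $\int c\wedge\PD(\beta)=c(\beta)$, and $\PD$ also denotes its inverse. Integrals over $\DM_{g,k}$ are weighted by the full automorphism groups, including the generic involution when $(g,k)=(1,1)$ or $(2,0)$. Products of cycles carry the product orientation.

\subsection{The Gromov--Witten axioms}

Call $(A,g,k)$ \textbf{basic} if $(g,k)$ is $(0,3)$ or $(1,1)$, or if $k=0$. In all other cases there is a forgetting map $\ft_k:\DM_{g,k}\to\DM_{g,k-1}$, with canonical sections $s_1,\dots,s_{k-1}$. Write the class of the diagonal $\Delta\subset Q\times Q$ as $\PD[\Delta]=\sum_\lambda\gamma_\lambda\times\gamma^\lambda$, with homogeneous $\gamma_\lambda,\gamma^\lambda\in H^*(Q;\Q)$.

\begin{mainresult}
The invariants $\GW_{A,g,k}$ are rational and obey the following nine axioms.
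\end{mainresult}

\begin{axiom}{Effective axiom}
$\GW_{A,g,k}$ vanishes when $\omega(A)<0$.
\end{axiom}

\begin{axiom}{Grading axiom}
$\GW_{A,g,k}(\alpha_1,\dots,\alpha_k;\beta)$ vanishes unless
\[
\textstyle\sum_i(2n-\deg\alpha_i)+(6g-6+2k-\deg\beta)=d .
\]
\end{axiom}

\begin{axiom}{Homology axiom}
$\GW_{A,g,k}(\alpha_1,\dots,\alpha_k;\beta)$ is the value of $\PD(\alpha_1)\times\dots\times\PD(\alpha_k)\times\PD(\beta)$ on a fixed class $\sigma_{A,g,k}\in H_d(Q^k\times\DM_{g,k};\Q)$.
\end{axiom}

\begin{axiom}{Zero axiom}
$\GW_{0,0,k}(\alpha_1,\dots,\alpha_k;\beta)$ vanishes for $\deg\beta>0$, and equals $\int_Q\PD(\alpha_1)\wedge\dots\wedge\PD(\alpha_k)$ for $\beta=[\pt]$.
\end{axiom}

\begin{axiom}{Symmetry axiom}
Let a permutation $\sigma$ act on $\DM_{g,k}$ by $z_i'=z_{\sigma(i)}$, and let $\epsilon$ be the Koszul sign of reordering the $\alpha_i$ by $\sigma$. Then
\[
\GW_{A,g,k}(\alpha_{\sigma(1)},\dots,\alpha_{\sigma(k)};\sigma_*\beta)=\epsilon\,\GW_{A,g,k}(\alpha_1,\dots,\alpha_k;\beta).
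\]
\end{axiom}

\begin{axiom}{Fundamental class axiom}
For $(A,g,k)$ not basic,
\begin{align*}
\GW_{A,g,k}(\alpha_1,\dots,\alpha_{k-1},[Q];[\DM_{g,k}])&=0,\\
\GW_{A,g,k}(\alpha_1,\dots,\alpha_{k-1},[Q];s_{i*}\beta)&=\GW_{A,g,k-1}(\alpha_1,\dots,\alpha_{k-1};\beta).
\end{align*}
\end{axiom}

\begin{axiom}{Divisor axiom}
For $(A,g,k)$ not basic and $\deg\alpha_k=2n-2$,
\[
\GW_{A,g,k}(\alpha_1,\dots,\alpha_k;\PD(\ft_k^*\PD(\beta)))=(A\cdot\alpha_k)\GW_{A,g,k-1}(\alpha_1,\dots,\alpha_{k-1};\beta).
\]
\end{axiom}

\begin{axiom}{Splitting axiom}
Let $g=g_0+g_1$ and $\{1,\dots,k\}=S_0\sqcup S_1$, with $k_i=\sharp S_i$ and $2g_i+k_i\geq2$. Let $\phi_S:\DM_{g_0,k_0+1}\times\DM_{g_1,k_1+1}\to\DM_{g,k}$ join the last point of the first curve to the first point of the second, and label the other points by $S_0$ and $S_1$. Let $\epsilon$ be the Koszul sign of moving the classes indexed by $S_0$ to the front. Then
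\begin{multline*}
\GW_{A,g,k}(\alpha_1,\dots,\alpha_k;\phi_{S*}(\beta_0\times\beta_1))
=\epsilon\sum_{A_0+A_1=A}\sum_\lambda\\
\GW_{A_0,g_0,k_0+1}((\alpha_i)_{i\in S_0},\PD(\gamma_\lambda);\beta_0)\,
\GW_{A_1,g_1,k_1+1}(\PD(\gamma^\lambda),(\alpha_i)_{i\in S_1};\beta_1).
\end{multline*}
\end{axiom}

\begin{axiom}{Genus reduction axiom}
Let $\psi:\DM_{g-1,k+2}\to\DM_{g,k}$ join the last two points. Then
\[
\GW_{A,g,k}(\alpha_1,\dots,\alpha_k;\psi_*\beta)=\sum_\lambda\GW_{A,g-1,k+2}(\alpha_1,\dots,\alpha_k,\PD(\gamma_\lambda),\PD(\gamma^\lambda);\beta).
\]
\end{axiom}

\begin{remark}
Our genus reduction axiom is the one in \cite{KM,Hir}. The version printed in \cite{Sch} has a further factor $2$ on the left. The argument there evaluates on the image $\psi(\mathcal B)$ of a cycle $\mathcal B$ and counts $\psi$ as two-to-one onto this image. In that situation $\psi_*[\mathcal B]=2[\psi(\mathcal B)]$, so our formula gives precisely the formula of \cite{Sch}, read with $[\psi(\mathcal B)]$ in place of $\psi_*\beta$.

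If $\psi_*$ denotes the pushforward in homology, the factor must be omitted. For example, take $Q=S^2$, $(A,g,k)=(0,1,2)$, $\alpha_1=\alpha_2=[Q]$, and $\beta=[\pt]$. The right side is $\chi(Q)=2$ by the zero axiom. The left side is also $2$, the Euler number of the obstruction bundle $TQ$ over the constant maps from a fixed torus.
\end{remark}

\subsection{Strategy of the proof}

The last four axioms compare different moduli spaces, and so call for compatible perturbations. As Schmaltz showed, forgetting a marked point does not define a map of the Gromov--Witten polyfolds, because a sphere that must be contracted may carry a nonconstant map. This is why \cite{Sch} builds a new polyfold.

We observe that no map of polyfolds is needed. Take a curve, erase its last marked point or join two marked points, mark its intersections with some codimension two discs in $Q$, and stabilize. This gives a holomorphic map from its domain to a fiber of a Deligne--Mumford family, which we call a \emph{frame}. A frame makes sense however the map behaves on a contracted sphere, and whether or not its values at the joined points agree.

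We use frames to pull back inhomogeneous terms supported away from the nodes. One formula then defines perturbations on all the polyfolds being compared. It is sc-smooth for an elementary reason: it neither differentiates nor reparametrizes the map, and it ignores the necks.

The perturbed moduli spaces need only be compared smoothly outside sets of measure zero. Fubini's theorem gives the fundamental class and divisor axioms. A residue computation gives the splitting and genus reduction axioms, although $\pi$ is not transverse to the boundary divisors.

Several ingredients are borrowed. Inhomogeneous terms on the universal curve are due to Ruan and Tian \cite{RT}. Transporting them by added marked points follows \cite{FO} and, most closely, Pardon's thickening data \cite{Par}. Finite-dimensional families of multisections appear in \cite{HWZ3} and are developed by McDuff and Wehrheim \cite{MW}. Perturbations vanishing near the nodes are used in \cite{SchNat} to compare polyfold models. The geometric picture behind the axioms is the one in \cite{Beh,Sch,Hir}. Our contribution is to carry out these comparisons directly on the original polyfolds.

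\subsection{Organization of the paper}

In \S\ref{sec:background} we state the foundational results that we use and prove three preliminary lemmas. The perturbations are constructed in \S\ref{sec:perturbations}. In \S\ref{sec:comparison} we compare their solution spaces and obtain two integral formulas. The axioms are deduced in \S\ref{sec:axioms}.

\section{The Deligne--Mumford orbifolds and the Gromov--Witten polyfolds}
\label{sec:background}

\subsection{The Deligne--Mumford orbifolds}

Marked points and nodes are called \textbf{special points}. Let $\iota$ denote $\phi_S$ or $\psi$. An \textbf{$\iota$-node} of a nodal curve is a node, together with an ordering of its two branches, such that cutting it gives the genera and markings of the source of $\iota$. We use two classical facts; see \cite{Knu}, \cite{RS}, and \cite[Chs.~X--XII]{ACG}.

\begin{enumerate}[label=(D\arabic*),leftmargin=*]
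\item\label{D1} Stabilization can be performed holomorphically in families of marked nodal curves, as can the inverse operation of marking a moving point. Let $\cC\to B$ be the universal curve over an orbifold chart. An isomorphism from one stabilized fiber of a family to a fiber $\cC_t$ extends to a unique germ of a morphism of families. This germ contains all nearby isomorphisms of fibers.

\item\label{D2} The map $\iota$ is a proper holomorphic immersion. Over a small chart centered at a stable curve $C$, its source is a disjoint union of smooth divisors $\{\zeta=0\}$, one for each $\iota$-node of $C$. Suppose $C$ is the stabilization of $\Sigma$. On a deformation of $\Sigma$, the function $\zeta$ is a unit times the product of the smoothing parameters of the $\iota$-nodes of $\Sigma$ lying over the given one.
\end{enumerate}

\subsection{The Gromov--Witten polyfolds}

We recall the charts of \cite[\S3.1]{HWZGW}. A \textbf{uniformizer} $U$ centered at a smooth stable map $x=(\Sigma,u)$ involves nonspecial points $w_1,\dots,w_r$ that stabilize $\Sigma$ and at which $u$ is an immersion. It also involves small codimension two discs $H_j\subset Q$, the exponential images of complements of $du(T_{w_j}\Sigma)$. If $\Sigma$ is stable we may take $r=0$. The group $G$ of automorphisms of $x$ acts on $U$, effectively because $n>0$, and $U/G$ is open in $\cZ$.

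The coordinates on $U$ are $(a,v,\eta)$. There is one gluing parameter $a_i\in\C$ for each node, and $v$ deforms the complex structure $j$. The section $\eta$ of $u^*TQ$ has matching values at the nodes and satisfies the constraints $\eta(w_j)\in TH_j$. On level $m$ it has class $H^{3+m}$, with exponential weight $\delta_m\in(0,2\pi)$ at the nodes. Forms on fiber level $m$ have class $H^{2+m}$ with the same weight.

The retractions defining the chart and the bundle only involve discs around the nodes, which may be taken as small as we like. The complement of these discs is the \textbf{core}. It is common to all the domains, and on it the map with coordinates $(a,v,\eta)$ is $\exp_u\eta$. The domains, with the points $w_j$ added, form a universal curve $\cC\to B$. Coordinates on $B$ are $t=(b,v)$, where the smoothing parameters are
\begin{equation}\label{eq:b}
b_i=e^{-2\pi R_i}\,a_i/|a_i|,\qquad R_i=e^{1/|a_i|}-e .
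\end{equation}
Thus $b_i$ is a smooth function of $a_i$, and $\arg b_i=\arg a_i$.

From polyfold theory we use the existence of sc-smooth partitions of unity and the following facts.

\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item\label{P1} A map of sc-Banach spaces that is $C^\infty$ on each level is sc-smooth. So is a map to $\R^N$ that is $C^{m+1}$ on level $m$ for every $m$ \cite[\S2.1]{HWZsc}.

\item\label{P2} Suppose an sc-Fredholm section, perturbed by an sc$^+$-section, has surjective linearization at a zero. Then the nearby zeros form a manifold. At each of them the linearization is surjective, and its kernel is the tangent space \cite{HWZ2}.

\item\label{P3} Fix an auxiliary norm. For every sufficiently small neighborhood $O$ of $\cM$, the set $\{y\in O:\|\dbar y\|\leq1\}$ has compact closure. An sc$^+$-multisection, given locally by equally weighted sections $(s_f)_{f\in F}$, is \textbf{regular} if it vanishes outside such an $O$, has norm less than $1$, and makes every $\dbar-s_f$ transverse. The zero sets $M_f$ are then the \textbf{branches} of a compact oriented weighted branched suborbifold $\cS$. A $d$-form $\Omega$ defines a finite measure on $\cS$, given over $U/G$ by
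\begin{equation}\label{eq:measure}
\frac1{\sharp G\,\sharp F}\sum_{f\in F}\int_{M_f}\Omega .
\end{equation}
Transversality and this measure are independent of the local description. For closed $\Omega$, the total measure $\langle\Omega\rangle$ depends only on the class of $\Omega$, and not on the perturbation. See \cite[\S4]{HWZ3} and \cite{HWZint}.

\item\label{P4} The orientation is the complex one \cite[Ch.~5]{HWZGW}. We need this only at solutions with stable domain, in uniformizers centered there with $r=0$. The linearization of $\dbar-s_f$ is joined by a straight line of Fredholm operators to $(\delta a,\delta v,\eta)\mapsto D^\C\eta$, where $D^\C$ is a complex linear Cauchy--Riemann operator. The complex orientation of the determinant line is transported along this path.
\end{enumerate}

These statements also apply to a product of two Gromov--Witten polyfolds, with the product orientation. Indeed, products of fillings and of contraction germs are again fillings and contraction germs, so the product section is sc-Fredholm; compare \cite[\S7]{Fil}.

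For holomorphic $x$, let $D_x$ be the linearized Cauchy--Riemann operator on the \emph{fixed} domain. It acts on sections that match at the nodes, with no constraints at the $w_j$. The word ``smooth'' for maps, sections, and forms will refer to the normalization of the domain.

Since $0<\delta_m<2\pi$, smooth sections and forms lie in the weighted spaces. Conversely, a weighted solution of a linear Cauchy--Riemann equation with smooth data extends smoothly over a puncture. Hence kernels and surjectivity of such operators, also after adding a finite rank term with smooth values, can be tested on smooth sections. In particular, they do not depend on whether a point is treated as a puncture.

\begin{lemma}\label{lem:slice}
Let $x\in\cM$ and let $\eta$ be a smooth section that matches at the nodes. In a uniformizer centered at $x$ there is a tangent vector $(0,\delta v,\eta')$ that the linearization of $\dbar$ sends to $D_x\eta$, with $\eta'=\eta$ at the marked points.
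\end{lemma}

\begin{proof}
For $\delta a=0$ the linearization is $L(\delta v,\eta)=D_x\eta+\frac12J\,du\,Dj(0)\delta v$. Reparametrization invariance gives $D_x(du\,X)=-\frac12J\,du\,\mathcal L_Xj$ for every vector field $X$.

Write $\eta=\eta_1+du\,X$, where $\eta_1$ satisfies the constraints and $X$ vanishes at the special points. The Kodaira--Spencer map of the uniformizer is an isomorphism. So $\mathcal L_Xj=-Dj(0)\delta v+\mathcal L_{X'}j$ for some $\delta v$ and some $X'$ vanishing at the special points and at the $w_j$. Then $D_x\eta=L(\delta v,\eta_1+du\,X')$.
\end{proof}

\subsection{Convergence of stable maps}

Say that $y_\nu=(\Sigma_\nu,u_\nu)$ \textbf{converges weakly} to $y=(\Sigma,u)$ if $\Sigma_\nu\to\Sigma$ are fibers of a holomorphic family of marked nodal curves, and $u_\nu\to u$ uniformly and in $H^3_{\rm loc}$ away from the nodes of $\Sigma$. Convergence in $\cZ$ implies weak convergence. The following converse is the usual long cylinder argument.

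\begin{lemma}\label{lem:convergence}
Suppose $y_\nu\in\cZ$ converges weakly to $y\in\cM$, and the $u_\nu$ are holomorphic on a fixed neighborhood of the nodes of $\Sigma$ in the total space. Then $y_\nu\to y$ in $\cZ$. More precisely, the $y_\nu$ are isomorphic to objects tending to the center of a uniformizer at $y$, by isomorphisms tending to the identity.
\end{lemma}

\begin{proof}
Since $H^3\subset C^1$, the map $u_\nu$ meets $H_j$ at a unique point near $w_j$. After marking these points, \ref{D1} identifies $\Sigma_\nu$ with $\cC_{t_\nu}$, where $t_\nu\to0$. On the core we have $u_\nu=\exp_u\eta_\nu$ with $\eta_\nu\to0$ in $H^3$.

Consider a neck $[0,R]\times S^1$, in the flat chart of $Q$ used for gluing. Let $\xi$ be the difference between $u_\nu$ and the preglued map $\oplus_au$. Let $c$ be the mean of $\xi$ on the middle circle, and let $\vartheta$ be the gluing cutoff. On the two half-cylinders put
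\[
\eta_\nu^+=c+\frac{\vartheta\,(\xi-c)}{\vartheta^2+(1-\vartheta)^2},\qquad
\eta_\nu^-=c+\frac{(1-\vartheta)(\xi-c)}{\vartheta^2+(1-\vartheta)^2}.
\]
This pair glues to $\xi$ and has zero anti-gluing, so it lies in the retract. Its norm is at most a constant times $|c|+\|e^{\delta_0\ell}(\xi-c)\|_{H^3}$, where $\ell$ is the distance to the boundary of the neck.

Fix $\delta\in(\delta_0,2\pi)$. For $T$ and $\nu$ large, $u_\nu$ is holomorphic with small energy on $\{\ell\geq T\}$. By \cite[Lem.~4.7.3]{MS} and elliptic estimates, the derivatives of $u_\nu$ there are $O(e^{-\delta\ell})$, uniformly in $\nu$. The same bound holds for $\oplus_au$, and hence for $\xi-c$ and its derivatives. Moreover $c\to0$, and $\xi\to0$ in $H^3$ where $\ell$ is bounded. Therefore the norm tends to zero. An unglued neck is treated in the same way, with $R=\infty$.
\end{proof}

\subsection{Forgetting and gluing}

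We compare $\cZ=\cZ_{A,g,k}$ with a polyfold $\cZ^\rho$, where $\rho$ is one of three operations.
\begin{itemize}[leftmargin=2.5em]
\item[(I)] The identity, with $\cZ^\rho=\cZ$.
\item[(F)] Forgetting the last marked point, with $\cZ^\rho=\cZ_{A,g,k+1}$.
\item[(G)] Joining two marked points $z_+,z_-$ as prescribed by $\iota$. Here $\cZ^\rho$ is $\cZ_{A,g-1,k+2}$ or $\bigsqcup_{A_0+A_1=A}\cZ_{A_0,g_0,k_0+1}\times\cZ_{A_1,g_1,k_1+1}$.
\end{itemize}
The zero set $\cM^\rho\subset\cZ^\rho$ is compact. In the last case this uses that, by Gromov compactness, only finitely many pairs $(A_0,A_1)$ carry holomorphic curves.

Let $y=(\Sigma,u)\in\cZ^\rho$ with $u$ smooth. In case (F), there may be a sphere of zero area that becomes unstable; we call it the \textbf{ghost}, and say that $y$ \textbf{descends} if $u$ is constant on it or if there is none. In case (G), $y$ descends if $u(z_+)=u(z_-)$. In case (I) it always does. A descending curve determines $\rho(y)\in\cZ$, with the ghost contracted. Let $\cK^\rho\subset\cM^\rho$ be the compact set of descending holomorphic curves. It is all of $\cM^\rho$ in cases (I) and (F).

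A sequence converging to $x\in\cM$ is \textbf{tame} if its maps are holomorphic on a fixed neighborhood of the special points of $x$. For a sequence converging to $y\in\cK^\rho$, we require this near the preimage of the special points of $\rho(y)$.

\begin{lemma}\label{lem:rho}
Let $y_\nu\in\cZ^\rho$ be curves that descend.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $y_\nu\to y\in\cK^\rho$ is tame, then $\rho(y_\nu)\to\rho(y)$.
\item If $\rho(y_\nu)\to x\in\cM$ is tame, then a subsequence of $y_\nu$ converges to some $y\in\cK^\rho$ with $\rho(y)=x$.
\end{enumerate}
In both cases the natural maps between the domains converge as well.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:convergence} it suffices to prove weak convergence. For (a), apply $\rho$ to the family of domains. That is, join the two sections, or else erase the last section and contract the ghost. The contraction exists by \ref{D1}, after auxiliary points are added on the other components.

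For (b) in case (G), pass to a subsequence in which the distinguished ordered nodes converge, and cut the family along the limit node. In case (F), pass to a subsequence in which the images of the last marked points converge. Then use the family obtained by marking a moving point; it has a ghost when the limit point is special.

Each of these operations preserves uniform convergence of the maps, and changes nothing away from the special points of $\rho(y)$. Over a neighborhood of those points the maps are holomorphic. There, uniform convergence implies $C^\infty_{\rm loc}$ convergence away from the nodes.
\end{proof}

\section{Perturbations supported away from the nodes}
\label{sec:perturbations}

\subsection{Families of perturbations}

In this subsection $\cZ$ may be any of the polyfolds $\cZ^\rho$.

\begin{definition}
A \textbf{family} on an open subset of $\cZ$ is a multisection depending on a parameter $e$ in a finite-dimensional vector space $E$. We require that it be given locally by finitely many equally weighted sections $s_f(y,e)$ that are linear in $e$ and sc$^+$ in $(y,e)$.

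The family is \textbf{surjective} at $y\in\cM$ if, for every $f$, the linearization of $\dbar-s_f$ at $(y,0)$ is onto, with $e$ included among the variables. It is \textbf{ample} at $y$ if $(\eta,e)\mapsto D_y\eta-s_f(y,e)$ is onto for every $f$.
\end{definition}

Families can be multiplied by sc-smooth functions. The sum of two families has parameter space $E\oplus E'$ and sections $s_f(y,e)+s'_{f'}(y,e')$. It is surjective, or ample, wherever one summand is.

By \ref{P2}, surjectivity is an open condition on $\cM$. By Lemma~\ref{lem:slice}, ampleness makes the linearization onto already for $\delta a=0$. So an ample family is surjective, and $\delta a$ takes all values on the kernel of the linearization.

\begin{lemma}\label{lem:sard}
Let a family be defined near $\cM$ and surjective along $\cM$. After a cutoff away from $\cM$, it is regular for almost every small $e$. Its solution spaces $\cS_e$ lie in any given neighborhood of $\cM$ once $e$ is small.

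Suppose also that $\Phi$ is an sc-smooth map from a uniformizer centered at $y\in\cM$ to $\R^N$, and that $d\Phi$ is onto on the kernel of each linearization at $(y,0)$. Then, on a fixed neighborhood of $y$ and for almost every small $e$, zero is a regular value of $\Phi$ on each branch of $\cS_e$.
\end{lemma}

\begin{proof}
Choose $O$ as in \ref{P3}, so small that $\|s_f(y,e)\|\leq C|e|$ on $O$. Multiply the family by a cutoff that is supported in $O$ and equals $1$ near $\cM$. By \ref{P3}, a sequence $y_\nu\in\cS_{e_\nu}$ with $e_\nu\to0$ has a convergent subsequence, and the limit lies in $\cM$.

Thus for small $e$ all solutions lie in finitely many uniformizers on which \ref{P2} makes $T_f=\{(y,e):\dbar y=s_f(y,e)\}$ a manifold. Near the point in the second assertion, $\Phi$ is a submersion on $T_f$. Apply Sard's theorem to the projections $T_f\to E$ and $T_f\cap\Phi^{-1}(0)\to E$.
\end{proof}

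In particular, if the family is ample along $\cM$, we may apply the lemma to each subset of the gluing parameters. For almost every small $e$, the loci $\{a_i=0\}$ are then submanifolds of codimension two with normal crossings in every branch. Consequently the nodal curves have measure zero in $\cS_e$.

\subsection{Frames}

Return to $\cZ=\cZ_{A,g,k}$. Fix a uniformizer $U$ centered at $x_0=(\Sigma_0,u_0)\in\cM$, with group $G$, discs $H_1,\dots,H_r$, and universal curve $\cC\to B$. Shrink $U$ so that all of its maps meet $H_j$ transversally at $w_j$.

For an arbitrary $y=(\Sigma,u)\in\cZ^\rho$, let $\Sigma^\rho$ be the curve obtained by erasing the last marked point in case (F), or by joining $z_+$ to $z_-$ in case (G). In case (I) put $\Sigma^\rho=\Sigma$. Nothing is contracted, and $u$ may be discontinuous at a new node.

\begin{definition}
A \textbf{frame} $f$ of $y$ consists of:
\begin{itemize}
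\item distinct nonspecial points $w_1',\dots,w_r'\in\Sigma^\rho$ such that $u$ meets $H_j$ transversally at $w_j'$;
\item a point $t\in B$ and a map $\varphi:\Sigma^\rho\to\cC_t$ that exhibits $\cC_t$ as the stabilization of $\Sigma^\rho$ with these points added.
\end{itemize}
\end{definition}

Frames have three immediate properties.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item\label{i} If $y$ descends, its frames are the same as those of $\rho(y)$, since no $w_j'$ can lie on a constant ghost.
\item\label{ii} A frame of $y$ has a unique \textbf{continuation} to the nearby curves, by the implicit function theorem for $u(w_j')\in H_j$ and by \ref{D1}. By uniqueness, in the situation of Lemma~\ref{lem:rho} the continuations to $y_\nu$ and to $\rho(y_\nu)$ correspond under \ref{i} for large $\nu$.
\item\label{iii} Each object of $U$ has a tautological frame with $\varphi=\mathrm{id}$. So a curve in $U/G$ has $\sharp G$ \textbf{$U$-frames}, indexed by its isomorphisms to objects of $U$. Continuations of $U$-frames are $U$-frames, because isomorphisms in an \'etale groupoid extend to neighborhoods.
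\end{enumerate}

Choose a compact set $P$ in the interior of the core of $\Sigma_0$ that avoids the marked points and whose interior meets every component. We regard $P$ as a subset of each $\cC_t$. Choose a smooth $2$-form $\mu\geq0$ supported in $P$ that is nonzero on every component, and an embedding $Q\subset\R^N$. Let $E$ be a finite-dimensional space of smooth sections of $\operatorname{Hom}_\R(T\Sigma_0,TQ)$ over $\Sigma_0\times Q$, supported in $P\times Q$. Let $\chi$ be a smooth function with $\chi(0)=1$. For a framed curve define
\begin{equation}\label{eq:formula}
\begin{aligned}
h_f(y)&=|t|^2+\int_\Sigma|u-u_0\circ\varphi|^2\,\varphi^*\mu,\\
s_f(y,e)&=\chi(h_f(y))\,\big(e(\varphi,u)\circ d\varphi\big)^{0,1}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:smooth}
Let $f$ be a frame of $y\in\cM^\rho$ for which $\varphi$ is an isomorphism over a neighborhood of $P$. Evaluated on the continuation of $f$, formula \eqref{eq:formula} defines an sc-smooth function $h_f$ and an sc$^+$-section $s_f$ near $y$.
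\end{lemma}

\begin{proof}
Use a uniformizer centered at $y$ whose core contains $\varphi^{-1}(P)$ and the $w_j'$ in its interior, with coordinates $(a,v,\eta)$. Since $H^{3+m}\subset C^{1+m}$, the map $(z,\eta)\mapsto\exp_u\eta(z)$ is $C^{m+1}$ on level $m$. The implicit function theorem and \ref{P1} show that $w_j'$ is an sc-smooth function of $\eta$.

Take the family of domains of this uniformizer and erase its stabilizing points. Pass from $\Sigma$ to $\Sigma^\rho$, and add the $w_j'$ as freely moving points. By \ref{D1} and \eqref{eq:b}, both $t$ and the restriction of $\varphi$ to the core are smooth functions of the finite-dimensional variable $(a,v,w')$.

Regard this variable as an independent parameter. Then $s_f$ and $h_f$ are built from $\eta$ by smooth pointwise operations on the core and one integration. The trivialization of the bundle over the core is also pointwise. So $h_f$ and $s_f$ are $C^\infty$ maps from level $m$ to $\R$ and to $H^{3+m}$, respectively. The values of $s_f$ are supported in the core, so they lie in the bundle retract and on fiber level $m+1$. Now apply \ref{P1} and the chain rule.
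\end{proof}

The lemma applies to every $y\in\cK^\rho$ and every $U$-frame of $\rho(y)$, since a ghost is contracted to a special point and $P$ avoids those points.

\subsection{Construction of compatible families}

\begin{proposition}\label{prop:families}
There are a family $\Lambda$ near $\cM$ and, for each $\rho$, a family $\Lambda^\rho$ near $\cK^\rho$ with the same parameter space, such that the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $y\in\cK^\rho$. The germs of $\Lambda^\rho$ at $y$ and of $\Lambda$ at $\rho(y)$ are the same finite sums of expressions \eqref{eq:formula}, evaluated on the continuations of the same frames. Their sections vanish near the special points of $\rho(y)$ and near the preimage of these points.
\item $\Lambda$ is ample along $\cM$, and $\Lambda^\rho$ is ample along $\cK^\rho$. In case \textup{(G)}, for $y\in\cK^\rho$ and every $f$, even the map
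\[
(\eta,e)\mapsto\big(D_y\eta-s_f(y,e),\ \eta(z_+)-\eta(z_-)\big)
\]
is onto.
\end{enumerate}
\end{proposition}

\begin{proof}
We first work with a single uniformizer $U$ centered at $x_0\in\cM$. Write $h$ and $s$ for \eqref{eq:formula} evaluated on the tautological frame.

\emph{Step 1: the cutoff.} Let $\cN\subset U/G$ be a compact neighborhood of $x_0$ in $\cM$, and let $\partial\cN$ be its frontier in $\cM$. A holomorphic object of $U$ with $h=0$ has domain $\Sigma_0$ and agrees with $u_0$ on an open subset of every component. By unique continuation it is $x_0$. So $h$ has a positive lower bound on the compact preimage of $\partial\cN$ in $U$. Choose $\chi$ to vanish on a neighborhood of the values that $h$ takes there.

\emph{Step 2: the parameter space.} Restrict $D_{x_0}$ to the sections that satisfy the constraints at the $w_j$. This is a Fredholm operator. A functional annihilating its image solves the adjoint equation away from the special points and the $w_j$. A nonzero such functional cannot be concentrated at those points: compactly supported forms are dense near a puncture, and at any other point we can prescribe the value of $D_{x_0}\eta$ with $\eta$ vanishing there. By unique continuation, it therefore does not vanish on the interior of $P$. Hence we can choose $E$ so that $s(x_0,E)$ spans the cokernel.

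By \ref{P2}, the solutions of $\dbar x=s(x,e)$ form a manifold near $(x_0,0)$. The function $(a,v)$ is a submersion on this manifold at $(x_0,0)$, and therefore nearby. At a nearby point $(x,0)$ the linearization is consequently onto even with $\delta a=\delta v=0$. So $(\eta,e)\mapsto D_x\eta-s(x,e)$ is onto. After passing to a $G$-invariant neighborhood, we obtain a neighborhood $V\subset\cN$ of $x_0$ in $\cM$ on which this holds for every $U$-frame.

\emph{Step 3: the families.} To each $y\in\cK^\rho$ we assign a germ of a family on $\cZ^\rho$. If $\rho(y)\notin\cN$, take the zero germ. If $\rho(y)\in\cN$, take the sections \eqref{eq:formula} on the continuations of the $\sharp G$ $U$-frames of $\rho(y)$. They are sc$^+$ by Lemma~\ref{lem:smooth}. They define a multisection because isomorphisms permute the $U$-frames.

We claim that the germ at $y$ induces the assigned germ at every nearby point of $\cK^\rho$. Let $y_\nu\to y$ in $\cK^\rho$. Then $\rho(y_\nu)\to\rho(y)$ by Lemma~\ref{lem:rho}(a). If $\rho(y)\notin\cN$, the claim holds because $\cN$ is closed. If $\rho(y)\in\cN$, properties \ref{ii} and \ref{iii} show that the continued frames are exactly the $U$-frames of $\rho(y_\nu)$. This proves the claim for $\rho(y)$ in the interior of $\cN$. For $\rho(y)\in\partial\cN$, Step~1 shows that all the germs involved are zero.

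We thus have a section over $\cK^\rho$ of the sheaf of families. A section of a sheaf over a closed subset of a paracompact space extends to a neighborhood \cite[II.3.3.1]{God}. So we get a family near $\cK^\rho$. In case (I) it is a family near $\cM$, and it is ample on $V$.

\emph{Step 4: summation.} Cover $\cM$ by finitely many of the sets $V$, and add the corresponding families. This gives $\Lambda$ and $\Lambda^\rho$ satisfying (a), with $\Lambda$ ample along $\cM$.

In case (G), the sections with $\eta(z_+)=\eta(z_-)$ are exactly the sections on $\rho(y)$. Since $\eta(z_+)-\eta(z_-)$ is arbitrary, (b) follows from ampleness at $\rho(y)$.

In case (F), the operators at $y$ and $\rho(y)$ coincide unless there is a ghost. On a ghost, $D_y$ is the standard operator on a trivial bundle over $S^2$, and so is onto. Given a smooth form on $y$, first solve the equation on the ghost, and extend the solution to a smooth section that matches at the nodes. The remaining error is a form on $\rho(y)$. Remove it using ampleness at $\rho(y)$, and extend the correction to the ghost by a constant.
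\end{proof}

\subsection{Products and the choice of parameters}
\label{subsec:choice}

Consider two Gromov--Witten polyfolds with families from Proposition~\ref{prop:families}. The pairs $(s_f,s_{f'})$ form a family on the product that is surjective along the product of the zero sets. For small parameters its solution space is the product of the two solution spaces. By \eqref{eq:measure} and Fubini's theorem,
\begin{equation}\label{eq:product}
\langle\Omega_0\times\Omega_1\rangle=\langle\Omega_0\rangle\langle\Omega_1\rangle .
\end{equation}

In particular, in case (G) there is always a family $\Lambda'$ that is surjective along $\cM^\rho$. Choose a cutoff $\kappa$ that equals $1$ near $\cK^\rho$. Take its support so small that $\Lambda^\rho$ is defined there and surjective at the points of $\cM^\rho$ it contains. Then $\kappa\Lambda^\rho+(1-\kappa)\Lambda'$ is surjective along $\cM^\rho$ and equals $\Lambda^\rho$ near $\cK^\rho$. We use this family on $\cZ^\rho$ in case (G), and $\Lambda^\rho$ itself in case (F).

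By Lemmas~\ref{lem:slice} and \ref{lem:sard} and Proposition~\ref{prop:families}(b), almost all small parameters, with the same $e$ on both sides, give regular solution spaces $\cS\subset\cZ$ and $\cS^\rho\subset\cZ^\rho$ with the following properties.
\begin{itemize}
\item The loci $\{a_i=0\}$ have normal crossings in the branches of $\cS$.
\item In case (F), the nodal curves have measure zero in $\cS^\rho$.
\item In case (G), the map $ev_+\times ev_-$ is transverse to $\Delta$ on the branches of $\cS^\rho$. The nodal curves have measure zero in $\cS^\Delta:=\cS^\rho\cap(ev_+\times ev_-)^{-1}(\Delta)$.
\end{itemize}
For the last property, take $\Phi$ in Lemma~\ref{lem:sard} to be $ev_+-ev_-$ in a chart of $Q$, together with any subset of the gluing parameters.

\section{Maps between the perturbed moduli spaces}
\label{sec:comparison}

\subsection{Comparing solutions}

We orient $\cS^\Delta$ and the loci $\{a_i=0\}$ using the complex orientations of their normal bundles. The second of these orientations does not depend on the uniformizer, because two smoothing parameters $b_i$ for the same node differ by a unit.

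\begin{proposition}\label{prop:comparison}
For sufficiently small parameters as above, $\rho$ induces the following identifications. They preserve automorphism groups, weights, and the branches as oriented manifolds.
\begin{itemize}[leftmargin=2.5em]
\item[\textup{(F)}] The unnoded curves in $\cS^\rho$ are the pairs $(x,z)$, where $x\in\cS$ is unnoded and $z$ is an unmarked point of its domain.
\item[\textup{(G)}] The unnoded curves in $\cS^\Delta$ are the pairs consisting of a curve $x\in\cS$ with exactly one node and a structure of $\iota$-node on that node.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{The equations agree.} Let the parameters tend to zero. Let $y_\nu$ be descending curves such that either $y_\nu\in\cS^\rho$ for all $\nu$, or $\rho(y_\nu)\in\cS$ for all $\nu$. By Lemma~\ref{lem:sard}, a subsequence of these solutions converges to a point of $\cK^\rho$, respectively of $\cM$. It is tame by Proposition~\ref{prop:families}(a). In either case Lemma~\ref{lem:rho} gives a subsequence with $y_\nu\to y\in\cK^\rho$ and $\rho(y_\nu)\to\rho(y)$.

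By Proposition~\ref{prop:families}(a) and property \ref{ii} of frames, for large $\nu$ the two perturbations are given at $y_\nu$ and $\rho(y_\nu)$ by the same frames. They are therefore given nearby by the continuations of these frames, and the equations $\dbar=s_f$ are literally the same.

Arguing by contradiction, we conclude that this holds for all such curves once the parameters are small. All solutions are smooth, by elliptic regularity and removal of singularities. So the curves in the statement do descend, and we obtain the asserted bijections, branch by branch and with equal weights. An automorphism of $y$ is the same as an automorphism of $\rho(y)$ that fixes $z$, respectively the ordered node.

\emph{Smooth structures and orientations.} All the domains in the statement are stable, so we may use uniformizers without stabilizing points. A branch is a finite-dimensional manifold that maps smoothly into every level.

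In case (F), the coordinates at $y$ differ from the coordinates at $\rho(y)$ together with $z$ by a smooth family of diffeomorphisms of the domain. This family trades the position of $z$ for two of the deformation parameters. It takes smooth families of smooth maps to smooth families, and so does its inverse. Thus a branch of $\cS^\rho$ is locally diffeomorphic to $M_f\times\Sigma$. The derivative of the change of coordinates preserves the complex orientation of the finite-dimensional parameters, and is the identity on $\eta$ up to a term depending only on those parameters. The equation does not involve $z$. By \ref{P4}, the orientation is the product orientation.

In case (G), use the same deformation $v$ and the same exponential map on both sides. Smooth sections with $\eta(z_+)=\eta(z_-)$ include continuously into every weighted level. So the bijection from a branch of $\cS^\Delta$ to $M_f\cap\{a=0\}$ is smooth. Its derivative is an isomorphism, since the kernels consist of the same smooth sections.

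For $\delta a=0$, the linearization at $\rho(y)$ is the restriction of the linearization at $y$ to the kernel of the complex linear surjection $\eta\mapsto\eta(z_+)-\eta(z_-)$, up to the choice of completion. The same is true along the path in \ref{P4}, and the completion affects neither kernels nor cokernels. At the end of the path all the spaces involved are complex, so the orientations agree.
\end{proof}

\subsection{Integration over the fiber}

Consider case (F). A form on $Q^k\times\DM_{g,k}$ pulls back to $\cZ$ by $(ev_1,\dots,ev_k,\pi)$, and to $\cZ^\rho$ by $(ev_1,\dots,ev_k,\ft_{k+1}\circ\pi)$. A form on $Q\times\DM_{g,k+1}$ pulls back to $\cZ^\rho$ by $(ev_{k+1},\pi)$. We omit these pullbacks from the notation.

\begin{theorem}\label{thm:forget}
Let $\Omega$ be a closed form on $Q^k\times\DM_{g,k}$, and let $\theta$ be a closed $2$-form on $Q\times\DM_{g,k+1}$. Suppose that, for every unnoded $(\Sigma,u)\in\cZ$, the integral of $\theta$ over the map $z\mapsto(u(z),[\Sigma,z])$ is the same number $c$. Then
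\[
\langle\Omega\rangle_{\cZ^\rho}=0,\qquad\langle\Omega\wedge\theta\rangle_{\cZ^\rho}=c\,\langle\Omega\rangle_{\cZ}.
\]
\end{theorem}

\begin{proof}
We may discard the nodal curves, which have measure zero. Let $U/G$ be a chart around an unnoded point of $\cS$, and let $\Sigma^\circ$ be the domain with its marked points removed. By Proposition~\ref{prop:comparison}, the part of $\cS^\rho$ over this chart is the quotient by $G$ of the branches $M_f\times\Sigma^\circ$, with unchanged weights.

On such a branch, $\Omega$ is pulled back from the $d$-dimensional manifold $M_f$. It therefore vanishes if it has degree $d+2$, which proves the first formula. If it has degree $d$, then the integral of $\Omega\wedge\theta$ over the fibers $\Sigma^\circ$ is $c\,\Omega$. The second formula follows from \eqref{eq:measure}.
\end{proof}

\subsection{Integration over the boundary divisor}

Consider case (G). Here $\pi$ maps $\cZ^\rho$ to the source of $\iota$. Let $ev$ denote evaluation at the $k$ points other than $z_\pm$, in the order in which they are labeled in $\cZ$.

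\begin{theorem}\label{thm:glue}
For a closed form $\Omega$ on $Q^k$ and a homology class $\beta$ on the source of $\iota$,
\[
\big\langle ev^*\Omega\wedge\pi^*\PD(\iota_*\beta)\big\rangle_{\cZ}
=\big\langle ev^*\Omega\wedge(ev_+\times ev_-)^*\PD[\Delta]\wedge\pi^*\PD(\beta)\big\rangle_{\cZ^\rho}.
\]
\end{theorem}

\begin{proof}
We show that both sides equal
\begin{equation}\label{eq:common}
\int_{\cS^\Delta}ev^*\Omega\wedge\pi^*\PD(\beta).
\end{equation}
On the right, represent $\PD[\Delta]$ by Thom forms whose supports shrink to $\Delta$. By \ref{P3} the integral does not depend on the representative. By transversality on each branch, it converges to \eqref{eq:common}.

For the left side, let $\cT$ be a small disc bundle in the normal bundle of $\iota$, with projection $p$. The exponential map $\cT\to\DM_{g,k}$ is a local diffeomorphism. In the pulled back complex structure, the zero section is a smooth divisor. Give its line bundle a Hermitian metric and connection, and let $\sigma$ be its canonical section. The angular form of $\sigma$ is locally
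\[
\Theta=\tfrac1{2\pi}\,d\arg\zeta+\text{a smooth form},
\]
with $\zeta$ as in \ref{D2}. Let $q$ be a smooth function equal to $-1$ near $0$ and to $0$ on $[1,\infty)$. For small $\varepsilon>0$, the form
\[
\tau_\varepsilon=d\big(q(|\sigma|/\varepsilon)\,\Theta\big)
\]
extends over the divisor to a Thom form \cite[\S6]{BT}. Hence $\PD(\iota_*\beta)$ is represented by the sum of $p^*\PD(\beta)\wedge\tau_\varepsilon$ over the sheets of $\cT\to\DM_{g,k}$.

Take a partition of unity on $\cS$ subordinate to small uniformizers. Fix a branch $M_f$ and one sheet. Let $I$ be the set of $\iota$-nodes of the center of the uniformizer that lie over the $\iota$-node corresponding to this sheet. By \ref{D2} and \eqref{eq:b},
\[
\pi^*\Theta=\tfrac1{2\pi}\sum_{i\in I}d\arg a_i+\text{a smooth form}.
\]
The loci $\{a_i=0\}$ have normal crossings in $M_f$, so this form is locally integrable. Let $\theta$ be a compactly supported $(d-2)$-form on $M_f$. Apply Stokes' theorem outside thin tubes around these loci, and let the radii of the tubes tend to zero. This gives
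\[
\int_{M_f}\theta\wedge\pi^*\tau_\varepsilon
=\sum_{i\in I}\int_{M_f\cap\{a_i=0\}}\theta
\ \pm\int_{M_f}q(|\sigma\circ\pi|/\varepsilon)\,d\theta\wedge\pi^*\Theta .
\]
The last term tends to zero with $\varepsilon$, by dominated convergence.

Take $\theta$ to be $ev^*\Omega\wedge\pi^*p^*\PD(\beta)$ multiplied by a function from the partition of unity. Sum over the sheets, branches, and uniformizers with the weights in \eqref{eq:measure}. Each $\iota$-node occurs exactly once. The left side of the theorem does not depend on $\varepsilon$, so it equals the integral of $ev^*\Omega\wedge\pi^*p^*\PD(\beta)$ over the orbifold of pairs consisting of a curve in $\cS$ and an $\iota$-node of that curve.

The pairs whose curve has a second node have measure zero. Proposition~\ref{prop:comparison} identifies the remaining pairs with a subset of full measure in $\cS^\Delta$, and under this identification $p\circ\pi$ becomes the stabilization map of $\cZ^\rho$. So the integral is \eqref{eq:common}.
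\end{proof}

\section{The Gromov--Witten axioms}
\label{sec:axioms}

We now prove the Main Result. We abbreviate $\PD(\alpha_i)$ to $\hat\alpha_i$ and $\PD(\beta)$ to $\hat\beta$, and omit pullbacks.

\begin{proof}[Proof of the effective and grading axioms]
Holomorphic curves have nonnegative area. So $\omega(A)<0$ forces $\cM=\emptyset$, and the zero perturbation is regular with no solutions. The equation in the grading axiom says that the integrand has degree $d$.
\end{proof}

\begin{proof}[Proof of rationality and of the homology axiom]
Put $Y=Q^k\times\DM_{g,k}$. The map $c\mapsto\langle c\rangle$ is a linear functional on $H^d(Y;\R)$. It suffices to show that it is rational on rational classes. This also follows from \cite{SchSt} or \cite{MW}; here is a direct argument. We may assume $d\geq0$.

By a theorem of Serre \cite[Ch.~V]{Ser}, every integral cohomology class of odd degree $m$ on a finite polyhedron has a nonzero multiple that is pulled back from $S^m$. The space underlying $Y\times S^1$ is a finite polyhedron, and $d+1$ is odd. So for rational $c$, a nonzero integer multiple of $c\times[dt]$ equals $\Psi^*[\mathrm{vol}]$ for some map $\Psi:Y\times S^1\to S^{d+1}$. Here $\mathrm{vol}$ has total integral $1$, and we may take $\Psi$ smooth by approximation.

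The same multiple of $\langle c\rangle$ is then $\int_{\cS\times S^1}\Psi^*\mathrm{vol}$. Concentrate $\mathrm{vol}$ near a point that is a regular value on all branches of a finite cover of $\cS\times S^1$. This point has finitely many preimages. By \eqref{eq:measure}, the integral is a finite sum of terms $\pm1/(\sharp G\,\sharp F)$.
\end{proof}

\begin{proof}[Proof of the zero axiom]
For $A=0$ and $g=0$, every holomorphic map is constant. The operator $D_x$ is the standard one on a trivial bundle over a tree of spheres, and is onto. So the zero family is ample, $\cS=\cM$, and the nodal curves have measure zero. The unnoded curves form $Q\times\cM_{0,k}$, with its complex orientation by \ref{P4}. Hence the invariant is
\[
\int_Q\hat\alpha_1\wedge\dots\wedge\hat\alpha_k\cdot\int_{\DM_{0,k}}\hat\beta .
\]
The second factor is $0$ if $\deg\beta>0$, and $1$ if $\beta=[\pt]$.
\end{proof}

\begin{proof}[Proof of the symmetry axiom]
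The uniformizers, the bundle, $\dbar$, and the orientation do not refer to the order of the marked points. So relabeling by $\sigma$ is an automorphism of the oriented Fredholm problem, and $\langle\sigma^*\Omega\rangle=\langle\Omega\rangle$ by \ref{P3}. We have $ev_i\circ\sigma=ev_{\sigma(i)}$, $\pi\circ\sigma=\sigma\circ\pi$, and $\sigma^*\PD(\sigma_*\beta)=\hat\beta$. Reordering the forms produces the sign $\epsilon$.
\end{proof}

\begin{proof}[Proof of the fundamental class axiom]
Apply Theorem~\ref{thm:forget} with $k-1$ in place of $k$. Since $\PD[Q]=1$ and $\PD[\DM_{g,k}]=1$, the first identity is the first formula of that theorem for $\Omega=\hat\alpha_1\wedge\dots\wedge\hat\alpha_{k-1}$.

For the second identity, let $\theta$ represent $\PD(s_{i*}[\DM_{g,k-1}])$. Since $\ft_k\circ s_i=\mathrm{id}$, we have $\PD(s_{i*}\beta)=\ft_k^*\hat\beta\wedge\theta$. Each smooth fiber of the universal curve meets the section $s_i$ once, transversally and positively. So the theorem applies with $c=1$ and $\Omega=\hat\alpha_1\wedge\dots\wedge\hat\alpha_{k-1}\wedge\hat\beta$.
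\end{proof}

\begin{proof}[Proof of the divisor axiom]
Use the same $\Omega$, with $\theta=\hat\alpha_k$. Then $c=\int_\Sigma u^*\hat\alpha_k=A\cdot\alpha_k$.
\end{proof}

\begin{proof}[Proof of the splitting axiom]
Apply Theorem~\ref{thm:glue} with $\iota=\phi_S$ and $\Omega=\hat\alpha_1\times\dots\times\hat\alpha_k$. Let $\hat\alpha_{S_i}$ be the product of the forms indexed by $S_i$, and let $|\cdot|$ denote degree. With our conventions,
\[
\PD(\beta_0\times\beta_1)=(-1)^{|\hat\beta_0||\hat\beta_1|}\,\hat\beta_0\times\hat\beta_1 .
\]
Since $\PD[\Delta]$ has even degree, the integrand on $\cZ^\rho$ is
\[
\epsilon\sum_\lambda(-1)^{|\hat\beta_0||\hat\beta_1|}\,
\hat\alpha_{S_0}\wedge\gamma_\lambda\wedge\gamma^\lambda\wedge\hat\alpha_{S_1}\wedge\hat\beta_0\wedge\hat\beta_1 .
\]
Move $\hat\beta_0$ to the left of $\gamma^\lambda$. Apart from $\epsilon$, the total sign is then $-1$ to the power $|\hat\beta_0|\cdot|\gamma^\lambda\wedge\hat\alpha_{S_1}\wedge\hat\beta_1|$. In a nonzero term the second factor is a Fredholm index, and so is even. Now apply \eqref{eq:product} on each component $\cZ_{A_0,g_0,k_0+1}\times\cZ_{A_1,g_1,k_1+1}$.
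\end{proof}

\begin{proof}[Proof of the genus reduction axiom]
This is Theorem~\ref{thm:glue} for $\iota=\psi$, with $\Omega=\hat\alpha_1\times\dots\times\hat\alpha_k$ and $\PD[\Delta]=\sum_\lambda\gamma_\lambda\times\gamma^\lambda$.
\end{proof}

\end{document}
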